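\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Nonexistence of adjoint functors on motives over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cZ{\mathcal{Z}}
\def\eff{\mathrm{eff}}
\def\Fr{\mathrm{Fr}}
\def\ov{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

Let $DM(k;R)$ be Voevodsky's derived category of motives over a field $k$, with coefficients in a nonzero commutative ring $R$ in which the exponential characteristic $e$ of $k$ is invertible. Among its localizing subcategories are the mixed Tate motives $DMT(k;R)$, the effective motives $DM_{\eff}(k;R)$, and the motives $D_0(k;R)$ of dimension $\leq 0$. For formal reasons, each of the three inclusions $f^*$ begins a chain of adjoint functors
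$$f^*\dashv f_*\dashv f^{(1)}.$$
Totaro studied whether the chain continues, that is, whether $f^*$ has a left adjoint or a three-fold right adjoint \cite{Totaro}. We show that with coefficients in $\Z[1/e]$, none of these six functors exists over any field. We also come close to a complete answer for every coefficient ring.

The earlier results are as follows. For mixed Tate motives, Totaro excluded both adjoints over algebraically closed fields in several cases: with integral coefficients; with rational coefficients if $k\neq\ov{\F}_p$; and with $\F_l$ coefficients if $k=\C$, or if $k$ has characteristic zero and $l\equiv 1\pmod 3$. The last two cases come from infinite Chow groups modulo $l$ \cite{Totaroinfinite, Schoenmod}, and a theorem of Scavia extends the last one to all $l>5$ \cite{Scavia}. The same Chow groups exclude the left adjoint for $D_0$. With rational coefficients, that adjoint was excluded over $\C$, and the three-fold right adjoint for $DM_{\eff}$ over algebraically closed fields of characteristic zero, by arguments of Ayoub and Barbieri-Viale \cite{AB, Huber}. The two remaining adjoints were excluded whenever $R$ is noetherian and some motivic cohomology group is not finitely generated \cite[Theorems 6.2 and 7.2]{Totaro}. Totaro left open the case of mixed Tate motives over number fields, and he asked about the left adjoint for $D_0$ over other fields and rings.

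Our first result is that {\it if $k$ is not algebraic over a finite field, then none of the six adjoints exists, for any $R$} (Theorem \ref{big}). In particular, a countable product of copies of $\Q(0)$ over a number field is not mixed Tate. All cases follow from one example: the fourth power of an elliptic curve over $\Q$ or $\F_p(t)$ carries infinitely many higher Chow cycles, defined over the ground field, that remain $l$-adically independent over the algebraic closure (Theorem \ref{cycles}).

Next, let $k$ be algebraic over a finite field. We show that {\it the four adjoints for $DM_{\eff}$ and $D_0$ can exist only if $R$ is a $\Q$-algebra} (Theorem \ref{small}). This needs a different kind of obstruction, since motivic cohomology over a finite field is expected to be finitely generated. We consider maps to one fixed motive from elliptic curves in infinitely many isogeny classes. The result should be sharp: when $R$ is a $\Q$-algebra, the Tate-Beilinson conjecture implies that all six adjoints exist (Theorem \ref{positive}, which for $DMT(k;\Q)$ is due to Totaro).

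For mixed Tate motives over such a field, and $R$ without nontrivial idempotents, there is just one further case in which the adjoints might exist. It is the case where some prime $l$ is nilpotent in $R$ and divides the degree of no finite extension of $k$, as for $DMT(\ov{\F}_p;\F_l)$. We do not decide that case. We prove that the adjoints then exist if and only if all motivic cohomology groups modulo $l$ of smooth projective $k$-varieties are finite (Theorem \ref{tate}), which as far as we know is an open problem.

Finally, we deduce that cellular spectra are not closed under products in $SH(k)$ for any field $k$ (Corollary \ref{cellular}).

\section{Notation}
\label{notation}

We use the conventions and the foundational results collected in \cite[section 1]{Totaro}. Varieties need not be geometrically connected. Coefficient rings are nonzero, with $e$ invertible. The letter $l$ denotes a prime number invertible in $k$, and $\Lambda=\Z_{(l)}$. For $N$ in $DM(k;\Lambda)$, put $N/l^r=N\otimes\Z/l^r$; tensor products of motives are derived.

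The category $DM(k;R)$ is compactly generated by the motives $M(Y)(a)$ with $Y$ smooth and projective. Every compact object $M$ has a dual $M^{\vee}$, and $M(Y)^{\vee}=M(Y)(-n)[-2n]$ for $n=\dim Y$. Purely inseparable extensions do not change $DM(k;R)$ \cite[Proposition 8.1]{CDint}, so we can take $k$ to be perfect when convenient.

Throughout, $\cS=\cS(k;R)$ is one of $DMT$, $DM_{\eff}$, $D_0$. These are the localizing subcategories generated respectively by
$$R(a)[2a]\ \ (a\in\Z),\qquad M(Y),\qquad M(Y)(-b)[-2b]\ \ (b\geq\dim Y),$$
with $Y$ smooth and projective. The compact objects of $\cS$ form the thick subcategory with the same generators. Let $\cS^{\vee}$ be generated by the duals of the generators. Thus $DMT^{\vee}=DMT$, while $DM_{\eff}$ and $D_0$ are interchanged.

If $P=M(Y)(a)[2a]$ and $X$ is a separated scheme of finite type, the comparison with higher Chow groups gives
\begin{equation}
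\label{negative}
\Hom(P,M^c(X)[i])=0\quad\text{for }i>0.
\end{equation}
For $k$ algebraically closed and $j\geq\dim Y$, the group $H^i(Y,\F_l(j))$ agrees with \'etale cohomology. This theorem of Suslin \cite{Suslin} follows in any characteristic from the Beilinson-Lichtenbaum conjecture, proved in \cite{Voevodsky}.

\begin{lemma}
\label{finite}
If $k$ is algebraically closed and $N$ is a compact object of $\cS(k;\F_l)$, then $\Hom(\F_l(0)[i],N)$ is finite for all $i$.
\end{lemma}

\begin{proof}
For the generators, these are groups $H^*(Y,\F_l(j))$ with $j\geq\dim Y$ or $j\leq 0$.
\end{proof}

For a compact object $M$ of $DM(k;\Lambda)$, write $H_i(M)$ for the homology of its $l$-adic realization \cite[section 7.2]{CDet}. This is a finitely generated $\Z_l$-module with a Galois action, and $H_i(M)=\varprojlim H_i(M/l^r)$. For an elliptic curve $E$, the summand $h_1(E)$ of $M(E)$ has homology only in degree 1, equal to the Tate module $T$ of $E$. For $\psi\in\End(T)=T\otimes T(-1)$, let $[\psi]$ be its image in the quotient $\Sym^2T(-1)$. The kernel of $\psi\mapsto[\psi]$ consists of the scalars.

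We use two results on monodromy. The Galois action on $T$ has open image for an elliptic curve over $\Q$ without complex multiplication \cite{Serre}. The geometric monodromy group of a non-isotrivial family of elliptic curves is open in $SL(T)$ \cite{Igusa}.

\section{Background on adjoint functors}

Write $C_{\cS}=f^*f_*$. The map $C_{\cS}(M)\to M$ is characterized by having its source in $\cS$ and its cone right orthogonal to $\cS$. Say that $\cS(k;R)$ has {\it property (C)} if $C_{\cS}$ preserves compact objects. The next lemma reduces the six questions to three. For $DMT$, it is a case of \cite[Theorem 3.3]{BDS}.

\begin{lemma}
\label{duality}
(1) The inclusion of $\cS$ has a three-fold right adjoint if and only if $\cS$ has property (C).

(2) The inclusion of $\cS$ has a left adjoint if and only if $\cS$ is closed under products, and this holds if and only if $\cS^{\vee}$ has property (C).
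\end{lemma}

\begin{proof}
Part (1) and the first equivalence in (2) follow from Brown representability \cite[Theorems 2.1 and 2.2]{Totaro}. A left adjoint $L$ preserves compact objects, because $f^*$ preserves direct sums. For $M$ compact, the fiber of $M^{\vee}\to L(M^{\vee})$ is left orthogonal to $\cS$. Dualizing shows that $C_{\cS^{\vee}}(M)=L(M^{\vee})^{\vee}$, which is compact.

Conversely, suppose that $\cS^{\vee}$ has (C). By duality, each compact $M$ lies in a triangle $A\to M\to N$ of compact objects, with $N$ in $\cS$ and $A$ left orthogonal to $\cS$. Let $X$ be a product of objects of $\cS$. The cone of $C_{\cS}(X)\to X$ receives no nonzero map from a shift of $A$ or $N$, and hence none from $M$. As $M$ is arbitrary, that cone is zero.
\end{proof}

\begin{lemma}
\label{change}
(1) For a ring homomorphism $R\to R'$, property (C) for $\cS(k;R)$ implies (C) for $\cS(k;R')$.

(2) The converse holds if $R$ is a field, or if $R=\Z/l^n$ and $R'=\F_l$.

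(3) For $\cS=DM_{\eff}$ or $D_0$, property (C) for $\cS(k;R)$ implies (C) for $\cS(\ov k;R)$.
\end{lemma}

\begin{proof}
For $P$ compact, $\RHom(P\otimes R',N\otimes R')=\RHom(P,N)\otimes^L_RR'$. So $C_{\cS}$ commutes with extension of coefficients, and (1) follows by checking on generators.

For (2), it suffices to show that $N$ is compact if $N\otimes R'$ is. By adjunction, $X\mapsto\RHom(N,X\otimes R')$ preserves direct sums. In the first case, $X$ is naturally a summand of $X\otimes R'$. In the second, it is naturally an iterated extension of $n$ copies of $X\otimes R'$. So $\RHom(N,-)$ preserves direct sums.

For (3), take $k$ perfect, and let $N$ be right orthogonal to $\cS(k;R)$. Up to a shift, a generator of $\cS(\ov k;R)$ is $M(Y_{\ov k})(a)$ with $Y$ defined over a finite extension of $k$. By continuity,
$$\Hom(M(Y_{\ov k})(a)[i],N_{\ov k})=\varinjlim_L\Hom_{DM(k;R)}(M(Y_L)(a)[i],N)=0,$$
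where $L$ runs over the sufficiently large finite extensions of $k$. So $C_{\cS}$ commutes with base change to $\ov k$. This suffices, since $M(Y_{\ov k})$ is a summand of the base change of the motive of the $k$-variety $Y_L$.
\end{proof}

In particular, (C) for $R$ implies (C) for the prime field of each residue field of $R$.

\section{Maps that vanish over the algebraic closure}

Both of our examples rely on a Galois-theoretic argument of Bloch and Esnault \cite{BE}, which we restate for motives. Let $z\colon P\to N$ be a map of compact objects of $DM(F;\Lambda)$, for a field $F$. Suppose that $H_*(P)$ is a free $\Z_l$-module $T$ in a single degree $i$, and that $z$ is zero on homology. The extension
$$0\to H_{i+1}(N)\to H_{i+1}(\Cone z)\to T\to 0$$
has a class $\delta(z)\in H^1(F,\Hom(T,H_{i+1}(N)))$, which is functorial in $N$.

\begin{lemma}
\label{galois}
If $z$ becomes zero over $\ov F$, then $\delta(z)$ is represented by a cocycle all of whose values are induced by maps $P[1]\to N$ over $\ov F$.
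\end{lemma}

\begin{proof}
Over $\ov F$, the map $\Cone z\to P[1]$ has a section $s$. It splits the extension as $\Z_l$-modules, and so $\delta(z)$ is represented by the realization of $\sigma\mapsto\sigma(s)-s$. Each difference $\sigma(s)-s$ of two sections lifts to a map $P[1]\to N$.
\end{proof}

\section{Higher Chow cycles on the fourth power of an elliptic curve}

\begin{theorem}
\label{cycles}
Let $l$ be a prime number. Let $K=\Q$ with $t$ a prime number other than $l$, or let $K=\F_p(t)$ with $p\neq l$. Let $E$ be the elliptic curve $y^2+xy=x^3+t$ over $K$. For any algebraically closed field $\Omega\supset K$, the image of
$$H^5(E^4,\Z(3))\to\varprojlim_r H^5(E^4_{\Omega},\Z/l^r(3))$$
spans a $\Z_l$-module of infinite rank.
\end{theorem}

In the examples of \cite{Schoenmod, Totaroinfinite, Scavia}, and the higher Chow versions in \cite{AZ}, the cycles are constructed over an algebraically closed field. For our purpose it is essential that they all be defined over $K$. Higher Chow cycles whose boundaries are graphs of complex multiplications go back to Mildenhall and Flach \cite{Mildenhall, Flach}, and Mellit considered them in families \cite{Mellit}.

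The curve $E$ has $j$-invariant $-1/(t+432t^2)$ and split multiplicative reduction at the place $t$. In particular, it has no complex multiplication. For any family of elliptic curves $\cE\to U$ with Tate module $T$, put $V=\Sym^4T(-2)$, and write $\cE^4$ for the fourth fiber power. The zero section and the K\"unneth formula split the direct image of $\Z/l^r$ under $\cE^4\to U$. For $U$ smooth over a field, the \'etale cycle map therefore gives maps
$$\cl\colon H^5(\cE^4,\Z(3))\to H^1(U,T^{\otimes 4}(-1)/l^r)\to H^1(U,V(1)/l^r),$$
compatible with pullback, with residues, and with change of $r$.

The first lemma combines a degeneration argument of Gabber \cite{Gabber} with the use of monodromy as in \cite{Totaroinfinite}.

\begin{lemma}
\label{bounded}
There is an integer $b$ with the following property. For every $r$, if $y\in H^5(E^4,\Z(3))$ maps to zero in $H^5(E^4_{\Omega},\Z/l^r(3))$, then $l^b\cl(y)=0$ in $H^1(K,V(1)/l^r)$.
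\end{lemma}

\begin{proof}
By specialization, we can assume that $\Omega=\ov K$. Let $M$ be the summand $(h_1(E)^{\vee})^{\otimes 4}(3)[5]$ of $M(E^4)^{\vee}(3)[5]$. Its homology is $T^{\otimes 4}(-1)$, in degree 1. Up to sign, $\cl(y)$ is the image of the class $\delta$ of the map $\Lambda(0)\to M/l^r$ given by $y$. Let $I_r\subset T^{\otimes 4}(-1)/l^r$ be the group of classes induced by maps $\Lambda(0)[1]\to M/l^r$ over $\ov K$. By Lemma \ref{galois}, it suffices to find a fixed $l^b$ that kills the image of $I_r$ in $V(1)/l^r$. We ignore Tate twists in the rest of the proof.

An element $\xi$ of $I_r$ is an \'etale class in $H^1(E_{\ov K},\Z/l^r)^{\otimes 4}$ that comes from the motivic cohomology group $H^4(E^4_{\ov K},\Z/l^r(3))$. The motivic cohomology of a field is zero in that bidegree. So $\xi$ vanishes on $K'(E^4)$ for some finite extension $K'$ of $K$, which we take to contain $E[l^r]$.

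Choose a place of $K'$ over $t$, compatibly with a fixed place of $\ov K$, and let $\kappa$ be its residue field. The smooth locus $G$ of the Weierstrass model at this place is a group scheme with special fiber $G_m$. The special fiber of $G^4$ defines a discrete valuation $w$ on $K'(E^4)$. Multiplication by $l^r$ is \'etale on $G^4$. Hence the covering $l^r\colon E^4\to E^4$ is unramified at $w$, with decomposition group $\mu_{l^r}^4\subset E[l^r]^4$, and its residue extension is the Kummer extension $\kappa(x_1^{1/l^r},\ldots,x_4^{1/l^r})$ of $\kappa(x_1,\ldots,x_4)$.

Let $\lambda\colon H^1(E_{\ov K},\Z_l)\to\Z_l$ be restriction to the Tate module of $G_m$. The class $\xi$ is inflated from $E[l^r]^4$. So its restriction to the henselization at $w$ is the inflation of $\lambda^{\otimes 4}(\xi)\cdot(x_1,x_2,x_3,x_4)$ from the residue field. That inflation map is injective, and the symbol has order $l^r$, as its iterated residue shows. Therefore $\lambda^{\otimes 4}(\xi)=0$.

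Since $I_r$ is Galois-stable, the same holds for all conjugates of $\lambda$. By the results on monodromy, five of these conjugates are pairwise nonproportional. Their fourth powers span a subgroup of finite index in $\Hom(V,\Z_l)$, and we take $l^b$ to be that index.
\end{proof}

Let $S$ be the open subset $\Delta\neq 0$ in the affine space of Weierstrass coefficients $(a_1,a_2,a_3,a_4,a_6)$, over $\Z[1/l]$ if $K=\Q$ and over $\F_p$ otherwise. Let $S_0$ be $S_{\Q}$ or $S$, respectively, and let $\cE\to S_0$ be the universal curve. The following argument is familiar from the study of $M_{1,n}$ \cite{Belorousski}.

\begin{lemma}
\label{fg}
The Chow groups of $\cE^4$ are finitely generated.
\end{lemma}

\begin{proof}
Stratify $\cE^4$ according to which of the four points are zero and which coincide. A stratum parametrizes Weierstrass curves with $n\leq 4$ distinct points in the affine plane. Passing through these points imposes $n$ inhomogeneous linear equations on the $a_i$. The equations have rank $n$ by Riemann-Roch, because $1,x,y,x^2,xy$ form a basis for the sections of a line bundle of degree 5. So the stratum is open in an affine-space bundle over an open subset of $A^{2n}$, and its Chow groups are generated by its fundamental class. The localization sequence completes the proof.
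\end{proof}

The curve $E$ is given by a point $s\in S_0(K)$. Let $\cZ$ be the group of codimension-3 cycles on $\cE^4$ whose support is disjoint from the fiber over $s$. Let $\cZ_0$ be the kernel of $\cZ\to CH^3(\cE^4)$. For $z\in\cZ$, let $Z\subset S_0$ be the image of its support, a closed subset not containing $s$. For a prime divisor $D\subset Z$, the cycle $z$ gives a codimension-2 cycle on the generic fiber over $D$. Let $z_D$ be the image in $V$ of its cohomology class.

We only consider places $v\nmid l$ of $K$ at which $s$ extends to a point of $S$ over the valuation ring; this excludes finitely many. Let $A$ be the completed strict local ring of $S$ at the reduction of $s$. It is regular, and the sheaves $T$ and $V$ are constant on it. Define
$$\rho_v(z)=\sum_{(f)}v(f(s))\,z_{D(f)}\in V,$$
where $(f)$ runs over the height-one primes of $A$ lying over the generic point of a prime divisor $D(f)\subset Z$. This is additive in $z$. For fixed $z$, it is zero for almost all $v$, because $s\notin Z$.

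\begin{lemma}
\label{residue}
For each $z\in\cZ_0$, there is an element $y\in H^5(E^4,\Z(3))$ such that the residue of $\cl(y)$ at $v$ is $\rho_v(z)$ modulo $l^r$, for all $v$ and $r$.
\end{lemma}

\begin{proof}
Let $U=S_0-Z$. The localization sequence gives $\tilde y\in H^5(\cE^4_U,\Z(3))$ with boundary $z$. With a suitable choice of sign, $\cl(\tilde y)$ has residue $z_D$ along each $D$. Put $y=s^*\tilde y$.

Let $U_A$ be the inverse image of $U$ in $\Spec A$. The ring $A$ is factorial, and $A^*$ is $l$-divisible. So $H^1(U_A,\mu_{l^r})$ is a free $\Z/l^r$-module on the Kummer classes of the elements $f$ above, together with that of the prime number $v$ if $K=\Q$. On $U_A$ we thus have
$$\cl(\tilde y)=\sum(f)\otimes z_{D(f)}+(v)\otimes w_r,$$
where the last term occurs only for $K=\Q$, and $w_r$ is the residue along $S_{\F_v}$. As $r$ varies, the $w_r$ form a section of $V$ over the generic point of $S_{\F_v}$. That section is zero, by Igusa's theorem. Pulling back along $s$ gives the formula.
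\end{proof}

\begin{lemma}
\label{many}
There is an integer $m$ such that $\rho_v(\cZ)\not\subset l^mV$ for infinitely many $v$.
\end{lemma}

\begin{proof}
By Chebotarev's theorem, there are an integer $a$ and infinitely many $v$ such that the reduction $E_v$ is ordinary and its Frobenius endomorphism $\pi$ is not scalar on $T/l^a$. (For $K=\Q$, we also require that $v\geq 5$ and that the trace be nonzero modulo $l^a$, which ensures that $E_v$ is ordinary.) Then $[\pi]$ is not divisible by $l^a$, and so $2[\pi]^2\notin l^{2a}V$ by Gauss's lemma. We take $m=2a$. Let $O$ be the geometric endomorphism ring of $E_v$, an imaginary quadratic order.

We claim that for almost all of these $v$, there is a prime divisor $D\subset S_0$ not containing $s$ with the following two properties.
\begin{itemize}
\item[(a)] Exactly one height-one prime $(f)$ of $A$ lies over $D$, and $v(f(s))=1$.
\item[(b)] The geometric generic fiber of $\cE$ along $(f)$ has an endomorphism $\psi$ that specializes to $n\pi$, for an integer $n$ prime to $l$.
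\end{itemize}
Granting this, $\psi$ is defined over a separable extension of the function field of $D$ of degree $\epsilon\leq 2$. If $\epsilon=2$, its conjugate is $\ov\psi$, and $[\ov\psi]=-[\psi]$. Let $z$ be the closure of the norm of $\text{graph}(\psi)\times\text{graph}(\psi)$. Then $\rho_v(z)=\pm\epsilon n^2[\pi]^2\notin l^mV$, as required.

Suppose that $K=\F_p(t)$. The function $j(E)$ is separable, so $f=j-j(E_v)\in A$ satisfies $v(f(s))=1$ for almost all $v$. Then $f$ is not in the square of the maximal ideal, and so it is prime. Let $D$ be the divisor below it. The minimal polynomial of $j(E_v)$, evaluated at $j$, vanishes on $D$ and is a unit times $f$ in $A$; this gives (a). The geometric endomorphism ring along $D$ is isomorphic to $O$, so its specialization into $O$ is bijective. This gives (b) with $n=1$.

Suppose that $K=\Q$. The ring $A$ is a power series ring over the Serre-Tate deformation ring $W(\ov\F_v)[[\tau-1]]$ of $E_v$. An element $\phi\in O$ with components $(\phi_1,\phi_2)$ in $O\otimes\Z_v=\Z_v\times\Z_v$ lifts exactly where $\tau^{\phi_1-\phi_2}=1$ \cite[Theorem 2.1]{Katz}. Hence, at a geometric point of $\Spec A[1/v]$, the endomorphism ring is the order $O_1$ of index $v$ in $O$ if and only if $\tau$ is a primitive $v$th root of unity. Put $f=1+\tau+\cdots+\tau^{v-1}$. This is prime in $A$, as it is an Eisenstein polynomial in $\tau-1$. Since the curve over $(f)$ has complex multiplication, $(f)$ lies over a prime divisor $D$ of $S_0$ not containing $s$. Along any other height-one prime over $D$, the endomorphism ring is a suborder of $O$ isomorphic to $O_1$, hence equal to $O_1$. So that prime is again $(f)$. Finally, $\tau(s)\equiv 1\pmod v$ and $v$ is odd, so that $f(s)\equiv v\pmod{v^2}$. This proves (a), and (b) holds with $n=v$.
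\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles}]
By Lemma \ref{many}, the homomorphism $(\rho_v)\colon\cZ\to\bigoplus_vV/l^m$ has infinite image. By Lemma \ref{fg}, the image of $\cZ_0$ has finite index in that image. So $\rho_v$ is nonzero on $\cZ_0$ for infinitely many $v$. We can therefore choose $z_1,z_2,\ldots\in\cZ_0$ and places $v_1,v_2,\ldots$ such that $\rho_{v_i}(z_i)\neq 0$ and $\rho_{v_i}(z_j)=0$ for $j<i$. Let $y_i$ be given by Lemma \ref{residue}.

Suppose that $\sum_{j\leq i}c_jy_j=0$ in the inverse limit, with $c_j\in\Z_l$. For each $r$, approximate the $c_j$ by integers modulo $l^r$, apply Lemma \ref{bounded}, and take the residue at $v_i$. We get $l^bc_i\rho_{v_i}(z_i)\in l^rV$ for all $r$, and so $c_i=0$. Thus the images of the $y_i$ are linearly independent over $\Z_l$.
\end{proof}

\section{Fields that are not algebraic over a finite field}

\begin{theorem}
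\label{big}
Let $k$ be a field that is not algebraic over a finite field, and let $R$ be any coefficient ring. Then none of the inclusions of $DMT(k;R)$, $DM_{\eff}(k;R)$, $D_0(k;R)$ into $DM(k;R)$ has a left adjoint or a three-fold right adjoint. For $R=\Q$, the product $\prod_{i=1}^{\infty}\Q(0)$ belongs to none of the three subcategories.
\end{theorem}

\begin{proof}
Fix a prime $l$ invertible in $k$. The field $k$ contains a field $K$ as in Theorem \ref{cycles}. Let $M=M(E^4_k)^{\vee}(3)[5]$ in $DM(k;\Lambda)$. That theorem gives maps $y_1,y_2,\ldots\colon\Lambda(0)\to M$ which are independent in the $\Z_l$-module $\varprojlim\Hom(\Lambda(0),M_{\ov k}/l^r)$.

We claim that there is no map $N\to M$, with $N\otimes\F_l$ a compact object of $\cS(k;\F_l)$, through which a nonzero multiple of each $y_i$ factors. Indeed, $\Hom(\Lambda(0),N_{\ov k}/l)$ would have finite dimension $d$, by Lemma \ref{finite}. By the universal coefficient sequence, each group $\Hom(\Lambda(0),N_{\ov k}/l^r)$ would be generated by $d$ elements. Their inverse limit would then have rank at most $d$, contrary to the independence of the $y_i$.

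Taking $N=C_{\cS}(M)$ shows that $\cS(k;\F_l)$ does not have property (C).

Next, the maps $y_i\colon\Q(0)\to M\otimes\Q$ cannot all factor through one map $N'\to M\otimes\Q$ with $N'$ compact in $\cS(k;\Q)$. To see this, note that maps out of a compact object commute with rationalization. So $N'$ is a summand of $N\otimes\Q$ for some compact $N$ in $\cS(k;\Lambda)$, and clearing denominators contradicts the claim. In particular, $\cS(k;\Q)$ does not have (C).

Thus (C) fails for each $\cS$ and each allowed prime field of coefficients. Lemmas \ref{change} and \ref{duality} give the first assertion.

Finally, suppose that $\prod\Q(0)$ is in $\cS^{\vee}(k;\Q)$. Then the map $(y_i^{\vee})\colon M^{\vee}\otimes\Q\to\prod\Q(0)$ factors through a compact object of $\cS^{\vee}(k;\Q)$ \cite[Lemma 2.3]{Neeman}. Dualizing gives a factorization of the kind just excluded.
\end{proof}

\section{Effective motives and the dimension filtration over finite fields}

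\begin{theorem}
\label{small}
Let $k$ be algebraic over $\F_p$, and suppose that the coefficient ring $R$ is not a $\Q$-algebra. Then neither of the inclusions of $DM_{\eff}(k;R)$ and $D_0(k;R)$ into $DM(k;R)$ has a left adjoint or a three-fold right adjoint.
\end{theorem}

Property (C) would bound the order of certain Abel-Jacobi invariants of cycles on $X\times E$, for a fixed variety $X$ and all elliptic curves $E$ outside finitely many isogeny classes. We violate the bound using the generalized Heegner cycles of Bertolini, Darmon, and Prasanna \cite{BDP}, taken in characteristic $p$. The idea of detecting complex multiplication cycles over finite fields by Chebotarev's theorem is Schoen's \cite{Schoen95, Schoen99}; see also Scavia and Suzuki \cite{SS}.

Some prime $l\neq p$ is not invertible in $R$. By Lemmas \ref{duality} and \ref{change}, it suffices to disprove (C) for $k=\ov\F_p$ and $R=\F_l$. We may also replace $D_0$ by its Tate twist $D_0(1)$. So let $\cP$ be the class of finite direct sums, in $DM(\ov\F_p;\Lambda)$, either of the motives $M(Y)$, or of the motives $M(Y)(1-b)[2-2b]$ with $b\geq\dim Y$. In both cases, $\cP$ contains the motives of elliptic curves. Also, for $P\in\cP$ defined over a finite field, the eigenvalues of arithmetic Frobenius are algebraic numbers on $H_1(P)\otimes\Q$ and algebraic integers on $H_2(P)\otimes\Q$.

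\begin{lemma}
\label{generator}
Suppose that the localizing subcategory generated by $\cP\otimes\F_l$ has property (C). Let $M$ be a compact object of $DM(\ov\F_p;\Lambda)$ with $\Hom(P,M/l[i])=0$ for all $P\in\cP$ and $i>0$. Then there are an object $P'\in\cP$ and maps $\gamma_r\colon P'\to M/l^r$, for $r\geq 1$, such that every map $P\to M/l^r$ with $P\in\cP$ factors through $\gamma_r$.
\end{lemma}

\begin{proof}
First work with $\F_l$ coefficients. The colocalization $N$ of $M\otimes\F_l$ lies in the thick subcategory generated by $\cP$. By (\ref{negative}), this subcategory has a bounded weight structure whose heart consists of the summands of objects of $\cP$ \cite[Theorem 4.3.2 and Proposition 5.2.2]{Bondarko}. Give $P[i]$ weight $i$, and choose weight truncations
$$N_{\leq 0}\to N\to N_{\geq 1},\qquad N_{\leq -1}\to N_{\leq 0}\to N_0,$$
with $N_0$ in the heart. Every map $P\to N$ lifts to $N_{\leq 0}$. The hypothesis gives $\Hom(N_{\leq -1},N)=0$, so $N_{\leq 0}\to N$ factors through $N_0$. Choose $P'$ such that $N_0$ is a summand of $P'\otimes\F_l$. Since $\Hom(P,P')\to\Hom(P,P'/l)$ is surjective by (\ref{negative}), we obtain $\gamma_1$.

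The vanishing hypothesis shows that the reduction maps between the groups $\Hom(P,M/l^r)$ are surjective. The triangle $M/l^{r-1}\to M/l^r\to M/l$ then gives $\Hom(P,M/l^r)/l\cong\Hom(P,M/l)$. Lift $\gamma_1$ to $\gamma_r$. The induced map $\Hom(P,P')\to\Hom(P,M/l^r)$ is surjective modulo $l$, and its target is killed by $l^r$. So it is surjective.
\end{proof}

For a family of elliptic curves over a curve $B/\F_q$, with Tate module $T$, put $W=\Sym^3T$ and $\ov B=B_{\ov\F_p}$. Let $H^1_!$ be the image of $H^1_c(\ov B,W)\otimes\Q$ in $H^1(\ov B,W)\otimes\Q$.

\begin{lemma}
\label{slope}
There is a non-isotrivial family of elliptic curves $\cE\to B$ over a smooth, affine, geometrically connected curve over some $\F_q$ of characteristic $p$, such that some eigenvalue of arithmetic Frobenius on $H^1_!$ is not an algebraic integer.
\end{lemma}

\begin{proof}
Start with a curve of invariant $j$ over $\F_p(j)$. Pass to a finite extension, possibly inseparable, over which it is semistable and has a point of order $p$. Let $B$ be the locus of good reduction, with smooth completion $\iota\colon B\to B'$. After a further extension, there are $n\geq 2$ supersingular points, all rational over the constant field $\F_q$, and the reduction is split multiplicative at each point of $B'-B$.

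Let $\mathcal{R}=\Sym^3(T^{\vee})\otimes\Q=W(-3)\otimes\Q$. The $L$-function of $\iota_*\mathcal{R}$ is a polynomial $L(t)=\prod(1-\alpha t)$, where the $\alpha$ are the eigenvalues of geometric Frobenius on $H^1_!(-3)$. Its Euler factors have integer coefficients, and we reduce them modulo $p$.

At an ordinary point $x$, the point of order $p$ specializes to a point of order $p$, so the trace of Frobenius is 1 modulo $p$. The Euler factor is thus congruent to $(1-t^{\deg x})^{-1}$. That is also the factor at a point of $B'-B$. At a supersingular point, the factor is congruent to 1. Therefore
$$L(t)\equiv Z(B',t)(1-t)^n\equiv P_{B'}(t)(1-t)^{n-1}\not\equiv 1\pmod p,$$
where $P_{B'}$ is the numerator of the zeta function. So some $\alpha/q$ is not an algebraic integer. By Poincar\'e duality, $\alpha\mapsto q^4/\alpha$ permutes the $\alpha$. Hence the eigenvalues $q^3/\alpha$ of arithmetic Frobenius on $H^1_!$ are exactly the numbers $\alpha/q$.
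\end{proof}

Fix such a family. Since $B$ is affine, each geometric point $x$ gives a Gysin sequence
\begin{equation}
\label{gysin}
0\to H^1(\ov B,W)\to H^1(\ov B-x,W)\to W(-1)_x\to 0.
\end{equation}
These are the stalks of an extension of lisse sheaves on $B$, obtained from the Gysin sequence of the diagonal in $B\times B$. For a torsion-free Galois quotient $Q$ of $H^1(\ov B,W)$, write its pushout as
$$0\to Q\to\cF\to W(-1)\to 0.$$

\begin{lemma}
\label{unipotent}
If $H^1_!\to Q\otimes\Q$ is nonzero, then some $g\in\pi_1(\ov B)$ acts trivially on $T$ and nontrivially on $\cF$.
\end{lemma}

\begin{proof}
Work with $\Q_l$ coefficients. Suppose that there is no such $g$. Then the geometric monodromy of $\cF$ factors through an open subgroup of $SL_2(\Z_l)$, and so it is semisimple. It therefore suffices to show that the extension does not split on $\ov B$.

The Poincar\'e dual of (\ref{gysin}) is
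$$0\to W^{\vee}(1)_x\to H^1_c(\ov B-x,W^{\vee}(1))\to H^1_c(\ov B,W^{\vee}(1))\to 0.$$
The inverse image of a class $\xi$ on the right is the set of trivializations at $x$ of the torsor defined by $\xi$. So the pullback along $\xi$ of the dual extension of sheaves has class equal, up to sign, to the image of $\xi$ in $H^1(\ov B,W^{\vee}(1))$. Take for $\xi$ a linear form on $Q$ that is nonzero on $H^1_!$. Its image in $H^1(\ov B,W^{\vee}(1))$ pairs nontrivially with $H^1_c(\ov B,W)$, and so it is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Suppose that (C) holds. Let $X=\cE\times_B\cE\times_B\cE$ and $M=M^c(X)(-1)[-2]$. By (\ref{negative}), Lemma \ref{generator} applies to $M$ over $\ov\F_p$, and the resulting map $\gamma_1$ lifts to a map $\Gamma\colon P_0\to M$ with $P_0\in\cP$. Let $M'$ be the cone of $\Gamma$. Then $\Hom(P,M'/l[i])=0$ for $P\in\cP$ and $i\geq 0$. Applying the lemma again, to $M'[-1]$, gives an object $P_1\in\cP$ such that, over $\ov\F_p$:
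\begin{itemize}
\item[$(*)$] For all $P\in\cP$ and $r\geq 1$, every map $P\to M'/l^r$ is zero, and every map $P[1]\to M'/l^r$ factors through $P_1[1]$.
\end{itemize}

Enlarge $\F_q$ so that $P_0$, $P_1$, and $\Gamma$ are defined over it. Let $H=H_1(P_0\oplus P_1)$, and let $l^b$ kill the torsion of $H$. The K\"unneth decomposition over $B$ gives a map
$$H_2(M)=H^4(X_{\ov\F_p},\Z_l(3))\to H^1(\ov B,T^{\otimes 3})\to H^1(\ov B,W).$$
Let $Q$ be the largest torsion-free quotient of $H^1(\ov B,W)$ in which $H_2(P_0)$ maps to zero. By Lemma \ref{slope}, $H^1_!\to Q\otimes\Q$ is nonzero.

\medskip
{\it The cycles.} Let $x$ be a closed point of $B$, with residue field $F$, arithmetic Frobenius $\Fr$, and fiber $E$. For $\psi\in\End_F(E)$, taking the product with the graph of $\psi$ gives a map over $F$,
$$z\colon h_1(E)\to M(E^3)(-1)[-2]\to M.$$
It is zero on homology, because $\ov B$ has no cohomology in degree 2. We identify $H^1(F,-)$ with the coinvariants of $\Fr$. Let $\delta_Q(z)\in\Hom(T,Q)_{\Fr}$ be the image of $\delta(z)$. By the localization triangle for $E^3\subset X_F$, this is up to sign the class of the pullback of $\cF_x$ along
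$$T\to W(-1),\qquad w\mapsto w\cdot[\psi].$$

\medskip
{\it An upper bound.} Call $x$ {\it good} if no positive power of $\Fr$ has a common eigenvalue on $T\otimes\Q$ and $H\otimes\Q$. We claim that $l^{2b}\delta_Q(z)=0$ for good $x$.

For such $x$, every homomorphism $T\to H$ that commutes with a power of $\Fr$ is killed by $l^b$. This applies to the homomorphism induced by any map $h_1(E)\to P_1$ over $\ov\F_p$. Let $z'\colon h_1(E)\to M'$ be the composite of $z$ with $M\to M'$. By $(*)$ and Lemma \ref{galois}, $l^b$ kills the image of $\delta(z')$ in $\Hom(T,H_2(M'/l^r))_{\Fr}$ for every $r$. Inverse limits of finite groups are exact, and so $l^b\delta(z')=0$.

Let $I$ be the cokernel of $H_2(P_0)\to H_2(M)$. Then $I$ is a submodule of $H_2(M')$, with quotient $J\subset H_1(P_0)$. The kernel of $\Hom(T,I)_{\Fr}\to\Hom(T,H_2(M'))_{\Fr}$ is a quotient of $\Hom(T,J)^{\Fr}$, which is killed by $l^b$. So $l^{2b}$ kills the image of $\delta(z)$ in $\Hom(T,I)_{\Fr}$. The map $H_2(M)\to Q$ factors through $I$, and the claim follows.

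\medskip
{\it A lower bound.} The eigenvalues of $\Fr$ on $H$ lie in a number field independent of $x$, and those on $T$ have degree at most 2 over $\Q$. If the ratio of two such eigenvalues is a root of unity, its order therefore divides a fixed integer $n$. So $x$ is good as soon as $\Fr^n$ has no common eigenvalue on $T$ and $H$. This is an open condition on an element of $\pi_1(B)$.

Take $g$ as in Lemma \ref{unipotent}. Then $g-1$ induces a nonzero homomorphism $u\colon W(-1)\to Q$. Consider the elements $h\in\pi_1(\ov B)$ that act trivially on $T/l^2$ and $\cF/l^2$. Their logarithms $\lambda=\log(h|_T)$ fill a neighborhood of zero in $\mathfrak{sl}(T)$. The products $w\cdot[\lambda]$ span $W(-1)\otimes\Q$. So we can fix $h$ such that $\det\lambda\neq 0$ and the homomorphism
$$\phi\colon T\to Q,\qquad\phi(w)=u(w\cdot[\lambda]),$$
is nonzero.

For $a\geq 1$, the element $gh^{l^a}$ acts as $g$ on $\cF/l^a$, as $\exp(l^a\lambda)$ on $T$, and trivially on $H$. Its $n$th power does not have the eigenvalue 1 on $T$. By Chebotarev's theorem, there is a good point $x$ such that, for a suitable path from $x$ to the base point,
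$$\Fr=g\ \text{ on }\cF/l^a,\qquad\Fr=1+l^a\lambda\ \text{ on }T/l^{2a}.$$
The Frobenius endomorphism $\pi$ of $E$ acts on $T$ as $\Fr$. So $\psi=(\pi-1)/l^a$ is an endomorphism of $E$, congruent to $\lambda$ modulo $l^a$. Form $z$ with this $\psi$.

Since $\Fr$ acts trivially on $T/l^a$ and $Q/l^a$, the group $\Hom(T,Q)_{\Fr}$ maps onto $\Hom(T,Q)/l^a$. The class $\delta_Q(z)$ maps to $\pm\phi$. By the upper bound, $l^{2b}\phi$ is divisible by $l^a$. Since $a$ is arbitrary and $\phi\neq 0$, this is a contradiction.
\end{proof}

\section{Mixed Tate motives over finite fields}

\begin{theorem}
\label{tate}
Let $k$ be algebraic over $\F_p$, and let $R$ be a coefficient ring with no idempotents other than $0$ and $1$. The inclusion of $DMT(k;R)$ into $DM(k;R)$ has a left adjoint, or equivalently a three-fold right adjoint, if and only if one of the following holds.

(1) $R$ is a $\Q$-algebra, and $\bigoplus_{i,j}H^i(X,\Q(j))$ has finite dimension for every smooth projective variety $X$ over $k$.

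(2) Some prime $l$ is nilpotent in $R$, no finite extension of $k$ has degree divisible by $l$, and $H^i(X,\F_l(j))$ is finite for all $i$, $j$ and every smooth projective variety $X$ over $k$.
\end{theorem}

\begin{proof}
By Lemma \ref{duality}, the question is whether (C) holds. We have $\RHom(R(i),R(j))=0$ for $i>j$, and $\RHom(R(i),R(i))=R$. So a compact mixed Tate motive $N$ has a functorial finite filtration with graded pieces $A_i\otimes R(i)$, where the $A_i$ are perfect complexes of $R$-modules. If $\RHom(R(i),N)=0$ for all $i>0$, then descending induction gives $A_i=0$ for $i>0$ and $A_0=\RHom(R(0),N)$.

Suppose that (C) holds and that a prime $l$ is not invertible in $R$. Then (C) holds for $\F_l$. We first show that $l$ divides the degree of no finite extension of $k$. Otherwise, $k$ has an extension $L$ of degree $l$. Put $d=[k(\mu_l):k]$. The motivic cohomology of $k$ with $\F_l$ coefficients is then free over $\F_l[\theta]$ on $1$ and $\eta$, where $\theta\in H^0(k,\F_l(d))$ and $\eta\in H^1(k,\F_l(d))$. The same description holds for $L$, but $\eta$ restricts to zero in $L$. For any motive $N$, put
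$$G_j(N)=\Cone\big(\theta\colon\RHom(\F_l(d-j),N)\to\RHom(\F_l(-j),N)\big).$$
For $N=\F_l(0)$ or $N=M(\Spec L)$, this is nonzero exactly when $j$ is $0$ or $d$. The same is therefore true for the compact object $N=C_{DMT}(M(\Spec L))$.

This $N$ has $A_i=0$ for $i>0$ and $A_0=\F_l$. Let $-b$ be the least index with $A_{-b}\neq 0$. Only that graded piece contributes to $G_{b+d}(N)$, so $G_{b+d}(N)\neq 0$ and hence $b=0$. Thus $N=\F_l(0)$, mapping to $M(\Spec L)$ by the transfer. It follows that restriction from $k$ to $L$ is an isomorphism on motivic cohomology, which is false for $\eta$.

Next, let $E$ be an elliptic curve over $k$, and put $L=k(E[l])$. The extension $L(E[l^{\infty}])/L$ is pro-$l$, and so it is trivial by what we just showed. Hence $\Q_l/\Z_l$ is a summand of $E(L)$. View $h_1(E_L)$ as a motive over $k$. The complex $\RHom(R(i),h_1(E_L))$ is zero for $i>0$, and it is $E(L)\otimes^LR$ for $i=0$. By (C), the latter complex is perfect. So $(\Q_l/\Z_l)\otimes R$ is a finitely generated $R$-module. Being $l$-divisible and $l$-power torsion, it is zero. This means that $R\to R[1/l]$ is surjective, so $l^n(1-lc)=0$ for some $n\geq 1$ and $c\in R$. Then $(lc)^n$ is an idempotent other than 1. Hence it is zero, and $l^n=l^n(lc)^n=0$.

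By Lemma \ref{change}, it remains to prove the criterion for $R=\Q$, and for $R=\F_l$ when $k$ is as in (2). In these cases, the motivic cohomology ring of $k$ is $\Q$ (by Quillen's calculation of the $K$-theory of finite fields) or $\F_l[\theta]$. Every finitely generated bigraded module over either ring has a finite free resolution of length at most one. Such a resolution of the motivic homology of a motive $M$ is realized by maps between finite sums of Tate motives. So $C_{DMT}(M(X))$ is compact if and only if the motivic cohomology of $X$ is a finitely generated module over that of $k$.

For $\Q$, this is condition (1). For $\F_l$, the group $H^i(X,\F_l(j))$ is zero unless $0\leq i\leq 2j$, and multiplication by $\theta$ is bijective in weights $j\geq\dim X$, by Suslin's theorem and a transfer argument. So finite generation is equivalent to the finiteness in (2).
\end{proof}

Theorems \ref{big}, \ref{small}, and \ref{tate} together give the following.

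\begin{corollary}
\label{integral}
Let $k$ be any field, and let the coefficient ring $R$ be a domain of characteristic zero not containing $\Q$, such as $\Z[1/e]$. Then none of $DMT(k;R)$, $DM_{\eff}(k;R)$, $D_0(k;R)$ is closed under products in $DM(k;R)$, and none of the three inclusions has a left adjoint or a three-fold right adjoint. The same holds for $R=\F_l$ and every finite field $k$.
\end{corollary}

\section{Products of cellular spectra}

The cellular spectra form the localizing subcategory of $SH(k)$ generated by the spheres $S^{a,b}$. Totaro proved the next result for algebraically closed fields other than $\ov\F_p$ \cite[Corollary 5.1]{Totaro}.

\begin{corollary}
\label{cellular}
For every field $k$, some product of cellular spectra in $SH(k)$ is not cellular.
\end{corollary}

\begin{proof}
Let $R=\Z[1/e]$. The category $DM(k;R)$ is the homotopy category of modules over the spectrum $HR$ \cite[Theorem 3.1]{CDint}, and $HR$ is cellular \cite[Proposition 8.1]{Hoyois}. The forgetful functor $U$ to $SH(k)$ is conservative and preserves direct sums and products. It takes mixed Tate motives to cellular spectra.

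Conversely, suppose that $U(N)$ is cellular. Then $U$ takes the cone of $C_{DMT}(N)\to N$ to a cellular spectrum whose bigraded homotopy groups vanish. So the cone is zero, and $N$ is mixed Tate. Now apply $U$ to a product of mixed Tate motives that is not mixed Tate, given by Corollary \ref{integral}.
\end{proof}

\section{Rational coefficients over finite fields}

The Tate-Beilinson conjecture over $\F_p$ combines the strong Tate conjecture with the equality of rational and numerical equivalence for cycles with $\Q$ coefficients. It implies that $\Q$-algebras must be excluded from Theorem \ref{small}.

\begin{theorem}
\label{positive}
Let $k$ be algebraic over $\F_p$, let $R$ be a $\Q$-algebra, and assume the Tate-Beilinson conjecture over $\F_p$. Then each of $DMT(k;R)$, $DM_{\eff}(k;R)$, $D_0(k;R)$ is a direct factor of $DM(k;R)$. In particular, $f_*$ is both left and right adjoint to $f^*$.
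\end{theorem}

\begin{proof}
Under the conjecture, rational Chow motives over $k$ agree with numerical motives, and so they form a semisimple abelian category \cite{Jannsen}. The conjecture also gives $H^i(X,\Q(j))=0$ for $X$ smooth projective and $i\neq 2j$ \cite[Theorem 1.2]{Geisser}. Hence $\RHom(P,P')=0$ for nonisomorphic simple Chow motives $P$ and $P'$, and this remains true after tensoring with $R$.

Divide the simple motives into those that are summands of the generators of $\cS$ and those that are not. The two classes consist of compact objects, are orthogonal in both directions, and together generate $DM(k;R)$. So $DM(k;R)$ is the product of the two localizing subcategories they generate, the first of which is $\cS(k;R)$.
\end{proof}

\end{document}
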